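\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}

\title{On the growth of indicators of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shimizu showed that the indicators $\nu_n(H)$ of a finite-dimensional Hopf algebra $H$ in characteristic zero are cyclotomic integers and form a quasi-polynomial in $n$. We prove that this quasi-polynomial always has a single term: $\nu_n(H)=n^r c(n)$ with $c$ periodic. Moreover, $r=0$ exactly when $H$ is semisimple. The proof also shows that a Hopf algebra of finite exponent is semisimple, as asked by Etingof and Gelaki. For graded Hopf algebras we give a generating function for $\nu_n$. It implies that $n$ divides $\nu_n(H)$ for every non-semisimple pointed $H$, and it yields closed formulas for the Taft algebras and the small quantum groups.
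\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gauge invariant of a finite-dimensional Hopf algebra $H$ is a quantity that depends only on the monoidal category of $H$-modules. Kashina, Montgomery and Ng \cite{KMN} found a sequence of such invariants, the \emph{indicators}
\[
\nu_n(H)=\Tr\big(H\to H,\ h\mapsto S(h^{[n-1]})\big),
\]
where $S$ is the antipode and $h^{[m]}$ is the $m$-th Sweedler power. For a group algebra, $\nu_n$ counts the solutions of $g^n=1$, and so it is periodic in $n$. For Sweedler's four-dimensional algebra, on the other hand, $\nu_n=n$.

We work in characteristic zero. The sequence of indicators is linearly recursive \cite{KMN}. Shimizu \cite[Proposition 3.6 and Theorem 4.4]{Sh} proved that its terms are cyclotomic integers and that
\begin{equation}\label{eq:quasi}
\nu_n(H)=c_0(n)+c_1(n)\,n+\dots+c_s(n)\,n^s
\end{equation}
for some periodic functions $c_j$. To our knowledge, this is the most precise description available for arbitrary $H$. From computations in small dimensions, he suggested that only the linear term occurs for the Taft algebras, and that $n^2$ divides $\nu_n(u_q(\mathfrak{sl}_2))$. He also asked whether $\gcd(n,\dim H)$ always divides $\nu_n(H)$, as it does for group algebras by a theorem of Frobenius \cite[\S6.5]{Sh}. For later work in positive characteristic, see \cite{WW}.

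Related phenomena are known in topology. Chang, Ng and Wang \cite{CNW} identified $\nu_n(H)$ with a Kuperberg invariant of the lens space $L(n,1)$. For quantum $\mathfrak{sl}_2$, the Hennings invariant of a rational homology sphere is the order of $H_1$ times the Witten--Reshetikhin--Turaev invariant. This is due to Kerler \cite{Ke} for lens spaces and to Chen, Kuppum and Srinivasan \cite{CKS} in general. In higher rank, the comparison is made in \cite{CDGS} for integral homology spheres.

Our main result (Theorem~\ref{thm:main}) is that, for \emph{every} finite-dimensional Hopf algebra $H$, exactly one term of \eqref{eq:quasi} is present:
\begin{equation}\label{eq:main}
\nu_n(H)=n^{r(H)}\,c_H(n)\qquad(n\in\ZZ),
\end{equation}
where $c_H$ is periodic and $r(H)\ge0$ is an integer. The gauge invariant $r(H)$ is zero if and only if $H$ is semisimple.

The sections have the following contents. Section~\ref{sec:prelim} fixes conventions on the Drinfeld double $D(H)$. In Section~\ref{sec:coeff}, we lift $\nu_n(H)$ to a class in $D(H)/[D(H),D(H)]$, and show that this class is a combination of classes of idempotents multiplied by an $n$-th root of the unipotent part of the Drinfeld element.

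In Section~\ref{sec:growth}, we deduce \eqref{eq:main}. It sharpens cyclotomic integrality to
\[
\nu_n(H)\in (n/d)^{r(H)}\,\ZZ[\zeta_{d\cdot\ord(S^2)}],\qquad d=\gcd(n,m),
\]
where $m$ is a period of $c_H$ (Corollary~\ref{cor:integrality}). We also obtain that $\exp(H)<\infty$ only if $H$ is semisimple (Corollary~\ref{cor:exponent}). This answers Question~5.3(1) of Etingof and Gelaki \cite{EG}. The pointed case is in \cite{EG}, and the case where the coradical is a Hopf subalgebra is due to Li and Zhu \cite{LZ}.

In Section~\ref{sec:graded}, we give a formula for the indicators of a graded Hopf algebra (Theorem~\ref{thm:graded}). It determines $r(H)$ when the coradical is a Hopf subalgebra. It also shows that $\nu_n(H)/n$ is an algebraic integer whenever $H$ is pointed and not semisimple (Theorem~\ref{thm:frobenius}), which settles Shimizu's question for all pointed Hopf algebras.

In Section~\ref{sec:examples}, we confirm his two predictions, and extend his relation between $u_q(\mathfrak{sl}_2)$ and its Borel part to higher rank.

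\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

The base field $k$ is algebraically closed of characteristic zero, and $\zeta_N$ is a primitive $N$-th root of unity. Algebras, Hopf algebras and modules are finite-dimensional. We use the standard theory as in \cite{Mo}. In particular, the antipode has finite order, and semisimplicity, cosemisimplicity and $S^2=\id$ are equivalent \cite{LR}.

For $m\in\ZZ$, the map $h\mapsto h^{[m]}$ is the $m$-th power of $\id_H$ for the convolution product $\star$. If $\lambda\in H^*$ and $\Lambda\in H$ are both left integrals or both right integrals, and $\lambda(\Lambda)=1$, then
\begin{equation}\label{eq:integral}
\nu_n(H)=\lambda(\Lambda^{[n]})\qquad(n\in\ZZ);
\end{equation}
see \cite[Corollary 2.6]{KMN} and \cite[\S3.4]{Sh}. For $\phi\in H^*$, we write $\phi(a\,?\,b)$ for the functional $h\mapsto\phi(ahb)$.

\subsection{The cocenter of an algebra}

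For an algebra $A$, put $\overline A=A/[A,A]$ and write $[a]$ for the class of $a\in A$. The center of $A$ acts on $\overline A$. Let $\cP(A)\subset\overline A$ be the span of the classes of idempotents. It contains the class of every semisimple element, and algebra maps preserve it.

\begin{lemma}\label{lem:cocenter}
We have $\cP(A)\cap[\rad A]=0$. Under the identification $\overline{A\otimes A'}=\overline A\otimes\overline{A'}$, we have $\cP(A\otimes A')=\cP(A)\otimes\cP(A')$.
\end{lemma}
\begin{proof}
The space $\cP(A)$ is spanned by the classes of primitive idempotents, one for each simple module. The characters of the simple modules are dual to these classes and vanish on $\rad A$. This gives the first claim. The second holds because every primitive idempotent of $A\otimes A'$ is conjugate to a tensor product of primitive idempotents.
\end{proof}

\subsection{The Drinfeld double}\label{subsec:double}

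A Yetter--Drinfeld module over $H$ is a left module $X$ with a left coaction $x\mapsto x_{(-1)}\otimes x_{(0)}$ such that
\[
(hx)_{(-1)}\otimes(hx)_{(0)}=h_{(1)}x_{(-1)}S(h_{(3)})\otimes h_{(2)}x_{(0)}.
\]
We take $D=D(H)$ to be the version of the double whose modules are these objects, with $\phi\in H^*$ acting by $x\mapsto\phi(x_{(-1)})x_{(0)}$. Both multiplication maps $H\otimes H^*\to D$ and $H^*\otimes H\to D$ are bijective, and
\[
\phi\cdot\psi=\psi\star\phi,\qquad \Delta(h\phi)=h_{(1)}\phi_{(1)}\otimes h_{(2)}\phi_{(2)},
\]
where $\phi(ab)=\phi_{(1)}(a)\phi_{(2)}(b)$. For dual bases $\xi_i\in H$ and $\xi^i\in H^*$, the R-matrix is $R=R^1\otimes R^2=\sum_i\xi^i\otimes\xi_i$. It satisfies $(S\otimes S)(R)=R$ and $R^{-1}=(\id\otimes S^{-1})(R)$.

The Drinfeld element $u=S(R^2)R^1$ and its inverse act by
\[
ux=S(x_{(-1)})x_{(0)},\qquad u^{-1}x=S^{-2}(x_{(-1)})x_{(0)}.
\]
By \cite{Dr}, we have $S^2(a)=uau^{-1}$ and $\Delta(u)=(R_{21}R)^{-1}(u\otimes u)$, the element $uS(u)$ is central, and $uS(u)^{-1}$ is grouplike. The order of $u$ is $\exp(H)$, and its eigenvalues are roots of unity \cite[Theorems 2.5 and 4.8]{EG}. We write its Jordan decomposition as
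\[
u=u_s\,e^{\eta},
\]
with $u_s$ of finite order and $\eta$ nilpotent. Since a power of $u$ is central, $\eta$ is central. Since $uS(u)^{-1}$ has finite order, $S(\eta)=\eta$.

The double is unimodular \cite[Theorem 10.3.12]{Mo}. Hence, by \cite[Theorem 3]{Ra}, a left integral $\ell\in D^*$ satisfies $\ell(ab)=\ell(bS^2(a))$. The formula for $\Delta$ shows that, up to a scalar,
\begin{equation}\label{eq:ell}
\ell(h\phi)=\lambda(h)\,\phi(\Lambda)\qquad(\text{$\lambda\in H^*$, $\Lambda\in H$ non-zero left integrals}).
\end{equation}

We shall use the evaluation form $\kappa\in D^*$, $\kappa(h\phi)=\phi(h)$; compare \cite{SZ}. Its convolution inverse is $\kappa^{-1}(h\phi)=\phi(S(h))$.

\begin{lemma}\label{lem:kappa}
The form $a\mapsto\ell(S(u)a)$ is a non-zero multiple of $\kappa$. Both $\kappa$ and $\kappa^{-1}$ vanish on $[D,D]$.
\end{lemma}
\begin{proof}
We have $S(u)=\sum_i\xi^iS(\xi_i)$ and $S(h)\Lambda_{(1)}\otimes\Lambda_{(2)}=\Lambda_{(1)}\otimes h\Lambda_{(2)}$, and $\lambda S^{-1}$ is a right integral. Therefore
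\begin{align*}
\ell(S(u)h\phi)&=\sum_i\ell\big(S^{-1}(\xi_i)h\cdot\phi\xi^i\big)
=\lambda\big(S^{-1}(\Lambda_{(1)})h\big)\,\phi(\Lambda_{(2)})\\
&=\lambda S^{-1}(\Lambda_{(1)})\,\phi(h\Lambda_{(2)})=\lambda S^{-1}(\Lambda)\,\phi(h).
\end{align*}
The scalar is non-zero because $S(u)$ is invertible. Next,
\[
\ell(S(u)ab)=\ell(S^{-2}(a)S(u)b)=\ell(S(u)ba),
\]
so $\kappa$ is a trace. Traces form a subalgebra of $D^*$, so $\kappa^{-1}$ is a trace too.
\end{proof}

We thus have an invertible operator
\[
U:\overline D\to\overline D,\qquad U[a]=[\kappa(a_{(1)})a_{(2)}]=[a_{(1)}\kappa(a_{(2)})].
\]
The two expressions agree because $\Delta^{\mathrm{op}}(a)=R\Delta(a)R^{-1}$. Note that $\eps\circ U=\kappa$.

\section{Indicators with coefficients}\label{sec:coeff}

\subsection{The rotation operator}

In this section, $\lambda$ and $\Lambda$ are right integrals with $\lambda(\Lambda)=1$. Then $\lambda(\Lambda_{(1)}a)\Lambda_{(2)}=S(a)$ for $a\in H$, and hence
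\begin{equation}\label{eq:trace}
\Tr(f)=\lambda\big(\Lambda_{(1)}S^{-1}(f(\Lambda_{(2)}))\big)\qquad(f\in\End_k(H)).
\end{equation}
For $p\in H$ and $n\ge0$, put
\[
y_n(p)=\Lambda_{(2)}\cdot\lambda\big((\Lambda_{(1)})^{[n]}\,?\,S^{-1}(p)\big)\in D.
\]
Directly from the definitions, $y_1(p)=pu$ and $(\kappa\otimes\id)\Delta(y_n(p))=y_{n+1}(p)$. Hence
\begin{equation}\label{eq:yn}
[y_n(p)]=U^{n-1}[pu].
\end{equation}

The element $\Lambda_D=\lambda\cdot\Lambda$ spans the space of elements of $D$ that are left $H^*$-invariant and right $H$-invariant. It is therefore a two-sided integral of $D$. As $y_0(1)=\Lambda\cdot\lambda$, we get
\begin{equation}\label{eq:y0}
U[\Lambda_D]=[u].
\end{equation}

For a Yetter--Drinfeld module $X$, let $\nu_n(H;X)$ be the trace of $y_n(1)$ on $X$. By \eqref{eq:integral}, $\nu_n(H;k)=\nu_n(H)$.

For $n\ge1$, put $C_n(X)=H^{\otimes n}\otimes_HX$, where $H$ acts diagonally on $H^{\otimes n}$ from the right. We write its elements as $(a_1,\dots,a_n\,|\,x)$ and define
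\[
\tau(a_1,\dots,a_n\,|\,x)=\big(S^2(a_n)S(x_{(-1)}),a_1,\dots,a_{n-1}\,|\,x_{(0)}\big).
\]
For $X=k$ this is a dual form of the operator in \cite[Lemma 3.2]{Sh}. The idea of allowing coefficients in the center comes from the semisimple theories of Ng and Schauenburg \cite{NS} and of Sommerh\"auser and Zhu \cite{SZ}.

We identify $H^{\otimes(n-1)}\otimes X$ with $C_n(X)$ by $a\otimes x\mapsto(a,1\,|\,x)$. The inverse is $(a,b\,|\,x)\mapsto a\cdot S(b_{(1)})\otimes b_{(2)}x$. Given $p\in H$, let $P_i$ be left multiplication by $p$ on the $i$-th factor of $C_n(X)$.

\begin{lemma}\label{lem:rotation}
The operator $\tau$ is well defined and natural in $X$. Moreover:
\begin{enumerate}
\item $\tau^n(a_1,\dots,a_n\,|\,x)=(S^2(a_1),\dots,S^2(a_n)\,|\,ux)$.
\item The partial trace of $P_1\tau$ over $H^{\otimes(n-1)}$ is the action of $y_n(p)$ on $X$. In particular, $\Tr(\tau)=\nu_n(H;X)$.
\end{enumerate}
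\end{lemma}
\begin{proof}
By the Yetter--Drinfeld condition, the formula for $\tau$ sends $(a_1,\dots,a_n\,|\,hx)$ to
\begin{align*}
&\big(S^2(a_nh_{(3)})S(x_{(-1)})S(h_{(1)}),a_1,\dots,a_{n-1}\,|\,h_{(2)}x_{(0)}\big)\\
&\qquad=\big(S^2(a_nh_{(n)})S(x_{(-1)}),a_1h_{(1)},\dots,a_{n-1}h_{(n-1)}\,|\,x_{(0)}\big).
\end{align*}
This is also the image of $(a_1h_{(1)},\dots,a_nh_{(n)}\,|\,x)$, so $\tau$ is well defined. Naturality is clear. Iterating,
\[
\tau^n(a_1,\dots,a_n\,|\,x)=\big(S^2(a_1)S(x_{(-1)}),\dots,S^2(a_n)S(x_{(-n)})\,|\,x_{(0)}\big),
\]
which gives (1).

Part (2) is clear for $n=1$. For $n\ge2$, the operator $P_1\tau$ sends $a_1\otimes\dots\otimes a_{n-2}\otimes b\otimes x$ to
\[
pS(x_{(-1)})S(b_{(n-1)})\otimes a_1S(b_{(n-2)})\otimes\dots\otimes a_{n-2}S(b_{(1)})\otimes b_{(n)}x_{(0)}.
\]
Taking the trace over the first $n-2$ factors substitutes each entry into the next one. This leaves
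\[
b\otimes x\mapsto pS(b_{(1)}\cdots b_{(n-1)}x_{(-1)})\otimes b_{(n)}x_{(0)}.
\]
By \eqref{eq:trace}, the trace over $b$ is $x\mapsto\lambda(\Lambda_{(1)}\cdots\Lambda_{(n)}x_{(-1)}S^{-1}(p))\,\Lambda_{(n+1)}x_{(0)}$.
\end{proof}

\subsection{Roots of the Drinfeld element}

The goal of this section is the following statement.

\begin{proposition}\label{prop:root}
If $p\in D$ is an idempotent with $S^2(p)=p$, then
\begin{equation}\label{eq:root}
U^{n-1}[pu]\in e^{\eta/n}\,\cP(D)\qquad(n\ge1).
\end{equation}
\end{proposition}

We treat the idempotents of $H$ first. The general case will follow by applying this one to $D$ in place of $H$.

\begin{lemma}\label{lem:root}
Relation \eqref{eq:root} holds for every idempotent $p\in H$ with $S^2(p)=p$.
\end{lemma}
\begin{proof}
Take $X=D$. The operators $\tau$ and $P_i$ commute with right multiplication by $D$, so they lie in the algebra $E=\End_k(H^{\otimes(n-1)})\otimes D$. The element $\eta=1\otimes\eta$ is central in $E$. By Lemma~\ref{lem:rotation}(1), $\tau e^{-\eta/n}$ has finite order.

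The $P_i$ are commuting idempotents with $\tau P_i=P_{i+1}\tau$, indices being read modulo $n$. Hence $P_1\cdots P_n$ commutes with $\tau$, and $P_1\cdots P_n\tau e^{-\eta/n}$ is semisimple. For $2\le j\le n$, we have in $\overline E$
\[
[P_1\cdots P_j\tau]=[P_1\cdots P_{j-1}\tau P_{j-1}]=[P_1\cdots P_{j-1}\tau].
\]
Thus $[P_1\tau]\in e^{\eta/n}\cP(E)$. Now take the partial trace, and use Lemma~\ref{lem:cocenter}, Lemma~\ref{lem:rotation}(2) and \eqref{eq:yn}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:root}]
Let $\tilde u$, $\tilde\eta$, $\tilde\kappa$ and $\tilde U$ be the objects of \S\ref{subsec:double} for the double $D(D)$ of $D$. Write $R^{-1}=\bar R^1\otimes\bar R^2$. A $D$-module $X$ gives two Yetter--Drinfeld modules $X^+$ and $X^-$ over $D$, with coactions $x\mapsto R^2\otimes R^1x$ and $x\mapsto\bar R^1\otimes\bar R^2x$. We have $(X\otimes Y)^\pm=X^\pm\otimes Y^\pm$. The algebra $D(D)$ acts on $X^+\otimes Y^-$ through the algebra map
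\[
\pi:D(D)\to D\otimes D,\qquad \pi(a\varphi)=\varphi(R^2\bar R^1)\;a_{(1)}R^1\otimes a_{(2)}\bar R^2
\]
($a\in D$, $\varphi\in D^*$), which goes back to \cite{RS}. We need three properties of $\pi$.

(a) The double braiding on $X^+\otimes Y^-$ is the identity, and $\tilde u$ acts on $X^+$ as $u$ and on $Y^-$ as $S(\bar R^1)\bar R^2=S(u)^{-1}$. Hence
\[
\pi(\tilde u)=u\otimes S(u)^{-1},\qquad \pi(\tilde\eta)=\eta\otimes1-1\otimes\eta.
\]

(b) Braiding the two middle factors gives an isomorphism of Yetter--Drinfeld modules
\[
(X_1^+\otimes X_2^-)\otimes(X_3^+\otimes X_4^-)\cong(X_1\otimes X_3)^+\otimes(X_2\otimes X_4)^-.
\]
It is the action of an invertible element of $D^{\otimes4}$ followed by a flip. Therefore $(\pi\otimes\pi)\Delta(y)$ and $\Delta_{D\otimes D}(\pi(y))$ are conjugate in $D^{\otimes4}$ for every $y\in D(D)$.

(c) We have $(\kappa\otimes\kappa^{-1})\circ\pi=\tilde\kappa$. Indeed, for $h\in H$ and $\phi\in H^*$,
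\begin{align*}
\kappa(h\phi R^1)R^2&=\sum_i(\xi^i\star\phi)(h)\,\xi_i=\phi(h_{(2)})\,h_{(1)},\\
\kappa^{-1}(h\phi\bar R^2)\bar R^1&=\sum_i\kappa^{-1}(S^{-1}(\xi_i)h\phi)\,\xi^i=\phi_{(1)}(S(h))\,\phi_{(2)}.
\end{align*}
So, for $a=h\phi$,
\[
(\kappa\otimes\kappa^{-1})\pi(a\varphi)=\phi_{(1)}(h_{(2)})\,\phi_{(2)}(S(h_{(3)}))\;\varphi(h_{(1)}\phi_{(3)})=\varphi(a).
\]

By (b) and (c), the map induced by $\pi$ on cocenters intertwines $\tilde U$ with $U\otimes U^{-1}$. Apply Lemma~\ref{lem:root} to the Hopf algebra $D$ and its idempotent $p$, and then apply $\pi$. By (a) and Lemma~\ref{lem:cocenter},
\[
(U^{n-1}\otimes U^{1-n})\big[\Delta(p)(u\otimes S(u)^{-1})\big]\in e^{\eta/n}\cP(D)\otimes\overline D.
\]
Applying $\id\otimes(\eps\circ U^{n-1})$ gives \eqref{eq:root}.
\end{proof}

\section{Growth of the indicator sequence}\label{sec:growth}

\subsection{The main theorem}

We use the convention $0^0=1$.

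\begin{theorem}\label{thm:main}
For every finite-dimensional Hopf algebra $H$ over $k$, there are a unique integer $r(H)\ge0$ and a unique periodic function $c_H:\ZZ\to k$ such that
\[
\nu_n(H)=n^{r(H)}c_H(n)\qquad\text{for all }n\in\ZZ.
\]
We have $r(H)=0$ if and only if $H$ is semisimple.
\end{theorem}

The theorem rests on a homogeneity property of the integral $\ell$ of $D=D(H)$.

\begin{proposition}\label{prop:homog}
There is an integer $r\ge0$ with $\eta^r\ne0$ such that, for every primitive central idempotent $p\in D$, the polynomial $\ell(p\,e^{x\eta})\in k[x]$ is a scalar multiple of $x^r$. If this integer is zero, then $H$ is semisimple.
\end{proposition}
\begin{proof}
Let $p_0,\dots,p_s$ be those primitive central idempotents $p$ for which $[pu_s]\ne0$. The one with $\eps(p)=1$ is among them, and we call it $p_0$. Put $\Omega_i=[p_iu_s]$, and let $r_i$ be the largest integer with $\eta^{r_i}\Omega_i\ne0$. The vectors $\eta^a\Omega_i$ ($0\le i\le s$, $0\le a\le r_i$) are linearly independent. Let $W$ be the span of $\Omega_0,\dots,\Omega_s$. We show that $r=r_0$ has the required properties.

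\medskip\noindent\textbf{Step 1} (The action of $U$). Let $Z$ be the center of $D$. Then $uZ$ is the set of all $w$ with $wa=S^2(a)w$ for all $a\in D$. For such $w$, the element $w'=w_{(1)}\kappa(w_{(2)})$ satisfies
\begin{align*}
w'a&=w_{(1)}a_{(1)}\,\kappa\big(w_{(2)}a_{(2)}S(a_{(3)})\big)\\
&=S^2(a_{(1)})w_{(1)}\,\kappa\big(S(a_{(3)})S^2(a_{(2)})w_{(2)}\big)=S^2(a)w'.
\end{align*}
Hence the $Z$-submodule $M=[uZ]=[u_sZ]$ of $\overline D$ is stable under $U$.

We have $M=W+[u_s\rad Z]$, where $W\subset\cP(D)$ and $u_s\rad Z\subset\rad D$. By Lemma~\ref{lem:cocenter}, $M\cap\cP(D)=W$. The $p_i$ are fixed by $S^2$, so Proposition~\ref{prop:root} gives
\[
U^{n-1}e^\eta W\subset M\cap e^{\eta/n}\cP(D)=e^{\eta/n}W.
\]
Equality holds by dimension. Consequently $Ue^{\eta/n}W=e^{\eta/(n+1)}W$ for all $n\ge1$.

Choose functionals $f_{i,a}$ on $\overline D$ dual to the vectors $\eta^a\Omega_i$, and define polynomials $s_{ij}(x)=f_{i,0}(Ue^{x\eta}\Omega_j)$. Then
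\begin{equation}\label{eq:mobius}
Ue^{x\eta}\Omega_j=\sum_i s_{ij}(x)\,e^{x\eta/(1+x)}\,\Omega_i
\end{equation}
holds for $x=1,\frac12,\frac13,\dots$, and so it is an identity of rational functions of $x$. Applying $f_{i,r_i}$, we see that $s_{ij}(x)\,x^{r_i}(1+x)^{-r_i}$ is a polynomial. Thus
\begin{equation}\label{eq:squeeze}
(1+x)^{r_i}\ \text{divides}\ s_{ij}(x),\qquad \deg s_{ij}\le r_j.
\end{equation}

\medskip\noindent\textbf{Step 2} (Maximality of $r_0$). Let $a_{ij}$ be the coefficient of $x^{r_j}$ in $s_{ij}(x)$. Divide \eqref{eq:mobius} by $x^{r_j}$ and evaluate at $x=\infty$:
\begin{equation}\label{eq:infinity}
U\Big(\frac{\eta^{r_j}}{r_j!}\,\Omega_j\Big)=\sum_i a_{ij}\,e^\eta\,\Omega_i.
\end{equation}
So $U$ maps the span of the vectors $\eta^{r_j}\Omega_j$ into $e^\eta W$, and by dimension onto $e^\eta W$. Now $[u]=\sum_ie^\eta\Omega_i$. By \eqref{eq:y0}, the class $[\Lambda_D]$ lies in that span. As $p_0\Lambda_D=\Lambda_D$, there is $b\in k$ with
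\begin{equation}\label{eq:socle}
[\Lambda_D]=b\,\frac{\eta^{r}}{r!}\,\Omega_0.
\end{equation}
Applying $U$ and using \eqref{eq:infinity}, we get $ba_{i0}=1$ for every $i$. In particular $b\ne0$ and $s_{i0}\ne0$. By \eqref{eq:squeeze}, $r_i\le r$ for every $i$.

If $r=0$, then \eqref{eq:socle} gives $\eps(\Lambda_D)=b\ne0$. Hence $\eps(\Lambda)\ne0$, and $H$ is semisimple.

\medskip\noindent\textbf{Step 3} (Homogeneity). By Step 2 and \eqref{eq:squeeze}, every $s_{0j}(x)$ is a scalar multiple of $(1+x)^r$. Applying $\eps$ to \eqref{eq:mobius} gives $\kappa(p_ju_se^{x\eta})=s_{0j}(x)$. For the remaining primitive central idempotents, the corresponding expression is zero. Therefore
\[
\kappa(p\,u_se^{x\eta})\in k\,(1+x)^r
\]
for every primitive central idempotent $p$. The central element $uS(u)$ has unipotent part $e^{2\eta}$, so $S(u)^{-1}p$ is a scalar multiple of $pu_se^{-\eta}$. By Lemma~\ref{lem:kappa}, $\ell(pe^{x\eta})$ is a scalar multiple of $\kappa(pu_se^{(x-1)\eta})$, and hence of $x^r$.
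\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in \cite[\S4.1]{Sh}, we pass to a pivotal extension. Let $G=\langle g\rangle$ be cyclic of order $\ord(S^2)$, and let $L=H\rtimes G$, where $g$ is grouplike and $ghg^{-1}=S^2(h)$. In this proof, $u$, $\eta$, $R$ and $\ell$ refer to $D(L)$, and $r$ is the integer given by Proposition~\ref{prop:homog} for $L$.

Conjugation by $g$ agrees with $S^2$ on $L$. It does so on $L^*$ as well, because $R$ commutes with $g\otimes g$ and is fixed by $S^2\otimes S^2$. Thus $\theta=gu^{-1}$ is central in $D(L)$, and $\theta e^{\eta}=gu_s^{-1}$ has finite order. For each primitive central idempotent $p$ there is therefore a root of unity $\theta_p$ with $\theta p=\theta_p\,e^{-\eta}p$.

We have $\theta x=x_{(-1)}g\,x_{(0)}$. The operators $T_n(x)=(x_{(-1)}g)^{[n]}x_{(0)}$ satisfy $T_0=\id$ and
\[
T_{n+1}(x)=(x_{(-1)}g)^{[n]}\,\theta x_{(0)}=\theta\,T_n(x)\qquad(n\in\ZZ).
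\]
Hence $\theta^n=\sum_i(\xi_ig)^{[n]}\xi^i$ for all $n\in\ZZ$.

Define $\delta\in L^*$ by $\delta(hg^j)=\eps(h)$ if $g^j=g^{-1}$, and $\delta(hg^j)=0$ otherwise. The subcoalgebras $Hg^j$ are stable under the adjoint action of $L$. So $\delta$ acts on every Yetter--Drinfeld module as a projection commuting with the action and the coaction. In other words, $\delta$ is a central idempotent of $D(L)$.

Let $\lambda\in H^*$ and $\Lambda\in H$ be left integrals with $\lambda(\Lambda)=1$. The extension $\lambda_L$ of $\lambda$ by zero on the other $Hg^j$ and the element $\Lambda_L=\sum_{f\in G}f\Lambda g^{-1}$ are left integrals for $L$. Use them in \eqref{eq:ell}. Since $(\delta\otimes\id)\Delta(\Lambda_L)=\Lambda g^{-1}$, we obtain
\[
\ell(\theta^n\delta)=\sum_i\lambda_L\big((\xi_ig)^{[n]}\big)\,(\delta\star\xi^i)(\Lambda_L)=\lambda(\Lambda^{[n]})=\nu_n(H).
\]
Write $\ell(pe^{-x\eta})=b_px^r$ by Proposition~\ref{prop:homog}. Summing over the primitive central idempotents $p$ with $p\delta=p$, we get
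\[
\nu_n(H)=n^r\sum_p b_p\,\theta_p^{\,n}.
\]
The last sum is periodic in $n$, which proves existence.

In any such expression, $\nu_1(H)=1$ forces $\nu_n(H)=n^r$ on an arithmetic progression. Hence $r$, and then $c_H$, are unique. If $r=0$, then $L$ is semisimple, so $\eps(\Lambda_L)=|G|\,\eps(\Lambda)\ne0$ and $H$ is semisimple. If $H$ is semisimple, then $\nu_0(H)=\lambda(1)\eps(\Lambda)\ne0$, so $r=0$.
\end{proof}

\subsection{Semisimplicity and integrality}

\begin{corollary}\label{cor:exponent}
The following are equivalent:
\begin{enumerate}
\item $H$ is semisimple.
\item The sequence $\{\nu_n(H)\}_{n\ge1}$ is periodic.
\item $\exp(H)<\infty$.
\end{enumerate}
For $k=\mathbb C$, they are also equivalent to the boundedness of this sequence.
\end{corollary}
\begin{proof}
The assertions on the indicators follow from Theorem~\ref{thm:main} and $c_H(1)=1$. The implication (1)$\Rightarrow$(3) is \cite[Theorem 4.3]{EG}. If (3) holds, then $\eta=0$. So $r=0$ in Proposition~\ref{prop:homog}, and $H$ is semisimple.
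\end{proof}

\begin{corollary}\label{cor:integrality}
Let $m$ be a period of $c_H$. For $n\ge1$ and $d=\gcd(n,m)$,
\[
\nu_n(H)\in(n/d)^{r(H)}\,\ZZ[\zeta_{d\cdot\ord(S^2)}].
\]
\end{corollary}
\begin{proof}
Put $r=r(H)$ and $s=\ord(S^2)$. By \cite[Proposition 3.6]{Sh}, $\nu_j(H)\in\ZZ[\zeta_{js}]$ for all $j\ge1$. Take $j=n$ and $j=n+m$. It follows that $c_H(n)\in\QQ(\zeta_{ns})\cap\QQ(\zeta_{(n+m)s})=\QQ(\zeta_{ds})$. It also follows that $d^rc_H(n)$ is an algebraic integer, since $d^r=\gcd(n^r,(n+m)^r)$.
\end{proof}

\section{Applications to graded and pointed Hopf algebras}\label{sec:graded}

\subsection{Indicators of graded Hopf algebras}

Let $H=\bigoplus_{i\ge0}H(i)$ be a graded Hopf algebra, let $A=H(0)$, and let $\varpi:H\to A$ be the projection. Put
\[
B=\{b\in H\mid b_{(1)}\otimes\varpi(b_{(2)})=b\otimes1\}.
\]
Multiplication $B\otimes A\to H$ is bijective, and $B(0)=k$. Each $B(i)$ is stable under the square $S^2$ of the antipode of $H$. It is a Yetter--Drinfeld module over $A$ for the adjoint action and the coaction $(\varpi\otimes\id)\Delta$; see \cite[\S10.6]{Mo}.

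Let $\mathcal K$ be the Grothendieck ring of Yetter--Drinfeld modules over $A$, and set
\[
\sigma(t)=\sum_i\Tr(S^2|_{B(i)})\,t^i\in k[t],\qquad [B]_t=\sum_i[B(i)]\,t^i\in\mathcal K[[t]].
\]
The series $[B]_t$ is invertible. We apply $\nu_n(A;-)$ to $\mathcal K[[t]]$ coefficientwise.

\begin{theorem}\label{thm:graded}
For every $n\ge1$, the series
\[
F_n(t)=\sigma(t^n)\cdot\nu_n\big(A;[B]_t^{-1}\big)
\]
is a polynomial, and $F_n(1)=\nu_n(H)$.
\end{theorem}

The model for this formula is a result of Aguiar and Lauve \cite{AL}: the graded trace of the antipode of a connected graded Hopf algebra with Hilbert series $f(t)$ is $f(t^2)/f(t)$. Gradings are used to refine Kuperberg invariants to polynomials in \cite{LN}.

\begin{proof}
Let $X=\bigoplus_{j\ge0}X(j)$ be a graded Yetter--Drinfeld module over $H$. Restricting the action and composing the coaction with $\varpi$ makes each $X(j)$ a Yetter--Drinfeld module over $A$. This defines $[X]_t\in\mathcal K[t]$. The space $C_n(X)$ is graded and $\tau$ preserves degrees. Put
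\[
E(X)=\sum_j\Tr(\tau|_{C_n(X)(j)})\,t^j-\sigma(t^n)\,\nu_n\big(A;[B]_t^{-1}[X]_t\big).
\]
By Lemma~\ref{lem:rotation}(2), it suffices to prove $E(k)=0$. The function $E$ is additive on short exact sequences, and $t^j$ divides $E(X)$ if $X$ vanishes in degrees below $j$.

First let $X=H\otimes_AY$, where $Y$ is a Yetter--Drinfeld module over $A$ placed in degree $j$, and the coaction is
\[
h\otimes y\mapsto h_{(1)}y_{(-1)}S(h_{(3)})\otimes(h_{(2)}\otimes y_{(0)}).
\]
Over $A$ we have $X\cong B\otimes Y$, so $[X]_t=t^j[B]_t[Y]$. Moreover,
\[
C_n(X)=H^{\otimes n}\otimes_AY\cong B^{\otimes n}\otimes(A^{\otimes n}\otimes_AY).
\]
Since $y_{(-1)}\in A$, the operator $\tau$ is the tensor product of the rotation operator of $A^{\otimes n}\otimes_AY$ with
\[
b_1\otimes\dots\otimes b_n\mapsto S^2(b_n)\otimes b_1\otimes\dots\otimes b_{n-1}.
\]
Only the summands $B(i)^{\otimes n}$ contribute to the graded trace of the latter map, which is $\sigma(t^n)$. Hence $E(X)=0$.

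Now let $X$ be any graded Yetter--Drinfeld module vanishing in degrees below $j$. The coaction sends $X(j)$ into $A\otimes X(j)$, and the action gives a morphism $f:H\otimes_AX(j)\to X$ which is bijective in degree $j$. Thus $E(X)=E(\operatorname{coker}f)-E(\ker f)$, and both modules on the right vanish in degrees below $j+1$. Repeating this, we find that every power of $t$ divides $E(X)$.
\end{proof}

\begin{corollary}\label{cor:chevalley}
Let $H$ be a Hopf algebra with coradical filtration $\{H_i\}$, and suppose that $H_0$ is a Hopf subalgebra. Then $\exp(H_0)$ is a period of $c_H$, and $r(H)$ is the order of vanishing at $t=1$ of $\sum_i\Tr(S^2|_{H_i/H_{i-1}})\,t^i$.
\end{corollary}
\begin{proof}
We have $\nu_n(H)=\nu_n(\gr H)$ by \cite[Theorem 3.9]{Sh}. Apply Theorem~\ref{thm:graded} to $\gr H$. Here $A=H_0$ is semisimple and $S^2|_A=\id$, so the polynomial in the statement is $(\dim A)\,\sigma(t)$. Let $s$ be its order at $t=1$, and let $m=\exp(A)$.

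Since $a^{[m]}=\eps(a)1$ for $a\in A$, the map $\nu_n(A;-)$ depends only on $n$ modulo $m$. For positive $n\equiv n'\pmod m$, we thus have $F_n(t)\sigma(t^{n'})=F_{n'}(t)\sigma(t^n)$. Dividing by $(t-1)^s$ and setting $t=1$ gives $n^{-s}\nu_n(H)=n'^{-s}\nu_{n'}(H)$. Both claims follow.
\end{proof}

\subsection{The Frobenius theorem for pointed Hopf algebras}

Divisibility is understood in the ring of algebraic integers.

\begin{theorem}\label{thm:frobenius}
If $H$ is pointed and not semisimple, then $n$ divides $\nu_n(H)$ for all $n\ge1$. Consequently, $\gcd(n,\dim H)$ divides $\nu_n(H)$ for every pointed Hopf algebra $H$.
\end{theorem}

For a finite group $G$ and a Yetter--Drinfeld module $Y=\bigoplus_{a\in G}Y_a$ over $kG$, the definition of $y_n(1)$ gives
\begin{equation}\label{eq:group}
\nu_n(kG;Y)=\sum_{x\in G}\Tr\big(x|_{Y_{x^{-n}}}\big).
\end{equation}
The next lemma is a form of the classical theorem of Frobenius, and we prove it by Brauer's method.

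\begin{lemma}\label{lem:frobenius}
$\gcd(n,|G|)$ divides $\nu_n(kG;Y)$.
\end{lemma}
\begin{proof}
We may assume that $Y$ is supported on the conjugacy class of an element $a$. Then \eqref{eq:group} is $[G:C]\sum_{x\in C,\,x^n=a^{-1}}\chi(x)$, where $C=C_G(a)$ and $\chi$ is the character of $Y_a$. By Brauer's induction theorem and Frobenius reciprocity, this is an integral combination of numbers
\[
[G:E]\sum_{x\in E,\ x^n=a^{-1}}\psi(x),
\]
with $E\subset C$ nilpotent and $\psi$ a linear character of $E$.

Choose a normal subgroup $K$ of $E$ of order $\gcd(n,|E|)$. By Brauer's lemma \cite{Br}, $(xy)^{|K|}$ and $x^{|K|}$ are conjugate in $E$ for $x\in E$ and $y\in K$. As $E$ centralizes $a$, the solutions of $x^n=a^{-1}$ form a union of cosets of $K$. The sum of $\psi$ over $xK$ is $0$ or $|K|\psi(x)$. Finally, $\gcd(n,|G|)$ divides $[G:E]\,|K|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frobenius}]
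Let $G$ be the group of grouplike elements, and let $m=\exp(G)$. Apply Theorem~\ref{thm:graded} to $\gr H$. The coefficients of $\sigma$ are algebraic integers. By Lemma~\ref{lem:frobenius}, $\gcd(n,|G|)$ divides each coefficient of $F_n$, and hence divides $\nu_n(H)$. This covers the semisimple case $H=kG$.

Now suppose that $r=r(H)\ge1$. Fix a prime $p$, with valuation $v_p$. Put $n'=n$ if $v_p(n)\le v_p(m)$, and $n'=n+m$ otherwise. Then $v_p(n')=\min(v_p(n),v_p(m))$. Since $m$ divides $|G|$, the number $\nu_{n'}(H)/n'$ is integral at $p$. By Corollary~\ref{cor:chevalley},
\[
\frac{\nu_n(H)}{n}=\Big(\frac{n}{n'}\Big)^{r-1}\,\frac{\nu_{n'}(H)}{n'}.
\]
So $\nu_n(H)/n$ is integral at every prime $p$.
\end{proof}

\section{Taft algebras and small quantum groups}\label{sec:examples}

In this section $k=\mathbb C$, $N>1$, $n\ge1$ and $d=\gcd(n,N)$. When $d=1$, we write $n^*$ for an inverse of $n$ modulo $N$. Let $\Gamma$ be a finite abelian group. For the one-dimensional Yetter--Drinfeld module $z$ of degree $a\in\Gamma$ and character $\chi$, formula \eqref{eq:group} reads
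\begin{equation}\label{eq:abelian}
\nu_n(k\Gamma;z)=\sum_{x^n=a^{-1}}\chi(x).
\end{equation}

\subsection{Taft algebras}

Let $\omega$ be a root of unity of order $N$. The Taft algebra $T_{N^2}(\omega)$ is generated by a grouplike element $g$ and an element $x$, with $g^N=1$, $x^N=0$, $gx=\omega xg$ and $\Delta(x)=x\otimes1+g\otimes x$.

\begin{theorem}\label{thm:taft}
We have
\[
\nu_n(T_{N^2}(\omega))=\frac{n}{1-\omega^{-1}}\times
\begin{cases}1-\omega^{-n^*}&\text{if }d=1,\\ d&\text{if }d>1.\end{cases}
\]
\end{theorem}
\begin{proof}
Give $x$ degree one. Then $B(i)=kx^i$ and $S^2(x)=\omega^{-1}x$. With $z=[kx]$, we have $z^N=1$ and
\[
\sigma(t)=\frac{1-t^N}{1-\omega^{-1}t},\qquad[B]_t^{-1}=\frac{1-zt}{1-t^N}.
\]
By \eqref{eq:abelian}, $\nu_n(A;1)=d$, while $\nu_n(A;z)$ is $\omega^{-n^*}$ if $d=1$ and $0$ otherwise. Now apply Theorem~\ref{thm:graded}.
\end{proof}

The number $1-\omega$ is a unit unless $N$ is a power of a prime $p$, and in that case $(1-\omega)^{\varphi(N)}$ is $p$ times a unit. Thus $\nu_n(T_{N^2}(\omega))/n$ has period $N$ and lies in $\ZZ[\omega]$, as predicted in \cite[\S6.5]{Sh}.

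\subsection{Small quantum groups}

Let $\fg$ be a semisimple Lie algebra with root lattice $Q$, positive roots $\Phi^+$, Weyl group $\mathcal W$ and Weyl vector $\rho$. Short roots have $(\alpha,\alpha)=2$ in each component, and $|\beta|$ is the height of $\beta\in Q$. Let $q$ be a root of unity of odd order $N$, with $3\nmid N$ if $\fg$ has a component of type $G_2$. We take $u_q(\fg)$ and its Borel part $u_q^{\ge0}(\fg)$ as in \cite[Example 5.1]{Sh}. Their group of grouplike elements is $\Gamma=Q/NQ$. Put
\[
\gamma_n(\beta)=\sum_{\mu\in\Gamma,\ n\mu=-\beta}q^{(\beta,\mu)},\qquad
\Psi=\{\alpha\in\Phi^+\mid N\nmid(\rho,\alpha)\}.
\]

\begin{theorem}\label{thm:uq}
We have $r(u_q^{\ge0}(\fg))=|\Psi|$ and $r(u_q(\fg))=2|\Psi|$. Moreover:
\begin{enumerate}
\item For all $n\ge1$,
\[
\nu_n(u_q^{\ge0}(\fg))=n^{|\Phi^+|}\lim_{t\to1}
\frac{\sum_{w\in\mathcal W}\sgn(w)\,\gamma_n(\rho-w\rho)\,t^{|\rho-w\rho|}}
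{\prod_{\alpha\in\Phi^+}\big(1-q^{-2(\rho,\alpha)}t^{n|\alpha|}\big)}.
\]
\item If $d=1$, then
\[
\nu_n(u_q^{\ge0}(\fg))=n^{|\Psi|}\prod_{\alpha\in\Psi}\frac{1-q^{-2n^*(\rho,\alpha)}}{1-q^{-2(\rho,\alpha)}}.
\]
\item If $d$ is prime to the determinant of the Cartan matrix, then
\[
\nu_n(u_q(\fg))=d^{-\rk\fg}\,\big|\nu_n(u_q^{\ge0}(\fg))\big|^2.
\]
\end{enumerate}
\end{theorem}

The cases $n=2$ and $\fg=\mathfrak{sl}_2$ of (3) are due to Shimizu \cite[Corollary 5.6 and Theorem 6.5]{Sh}.

\begin{proof}
Let $z^\pm_\beta$ be the one-dimensional Yetter--Drinfeld module of degree $\beta$ and character $\mu\mapsto q^{\pm(\beta,\mu)}$. We have $B=B_+$ for $u_q^{\ge0}(\fg)$ and $B=B_+\otimes B_-$ for $\gr u_q(\fg)$. Here $B_\pm$ has a PBW basis in root vectors of type $z_\alpha^\pm$ and degree $|\alpha|$, $\alpha\in\Phi^+$, with exponents less than $N$; see \cite{AS} and \cite[\S5]{Sh}. The automorphism $S^2$ multiplies the generator for a simple root $\alpha$ by $q^{\mp(\alpha,\alpha)}=q^{\mp2(\rho,\alpha)}$. By the Weyl denominator identity, we get
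\[
\sigma_\pm(t)=\prod_{\alpha\in\Phi^+}\frac{1-t^{N|\alpha|}}{1-q^{\mp2(\rho,\alpha)}t^{|\alpha|}},\qquad
[B_\pm]_t^{-1}=\frac{\sum_w\sgn(w)\,z^\pm_{\rho-w\rho}\,t^{|\rho-w\rho|}}{\prod_{\alpha\in\Phi^+}(1-t^{N|\alpha|})}.
\]
Each $\sigma_\pm$ has order $|\Psi|$ at $t=1$. The values of $r$ and part (1) now follow from Corollary~\ref{cor:chevalley}, Theorem~\ref{thm:graded} and \eqref{eq:abelian}.

(2) For $\beta=\rho-w\rho$ we have $(\beta,\beta)=2(\rho,\beta)$, so $\gamma_n(\beta)=q^{-2n^*(\rho,\beta)}$. By the denominator identity, the numerator in (1) is $\prod_{\alpha}(1-q^{-2n^*(\rho,\alpha)}t^{|\alpha|})$. Each root outside $\Psi$ contributes $1/n$ to the limit.

(3) Put $l=\rk\fg$. It suffices to prove, for $\beta,\beta'\in Q$, the second equality in
\begin{equation}\label{eq:pair}
\nu_n(k\Gamma;z_\beta^+z_{\beta'}^-)=\sum_{n\mu=-\beta-\beta'}q^{(\beta-\beta',\mu)}
=d^{-l}\,\gamma_n(\beta)\,\overline{\gamma_n(\beta')}.
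\end{equation}
The sum is empty unless $\beta+\beta'\in dQ$, and then it runs over a coset of $(N/d)Q/NQ$. It therefore vanishes unless also $(\beta-\beta',Q)\subset d\ZZ$. By our hypotheses the form is non-degenerate modulo $d$, so this means $\beta-\beta'\in dQ$. As $d$ is odd, both sides of \eqref{eq:pair} vanish unless $\beta,\beta'\in dQ$.

In that case choose $\mu_0,\mu_0'\in\Gamma$ with $n\mu_0=-\beta$ and $n\mu_0'=-\beta'$. Then $(\beta,\mu_0')\equiv(\beta',\mu_0)\pmod N$, and both sides equal $d^{\,l}q^{(\beta,\mu_0)-(\beta',\mu_0')}$.
\end{proof}

Since $u_q^{\ge0}(\mathfrak{sl}_2)=T_{N^2}(q^2)$ and $\varphi(N)\ge2$, Theorem~\ref{thm:taft} and the comment after it give the other prediction of \cite[\S6.5]{Sh}.

\begin{corollary}
The number $\nu_n(u_q(\mathfrak{sl}_2))/n^2$ equals $|1-q^{2n^*}|^2/|1-q^2|^2$ if $d=1$, and $d/|1-q^2|^2$ if $d>1$. In particular, it is an algebraic integer.
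\end{corollary}

\subsection{Remarks}

The hypothesis of Theorem~\ref{thm:uq}(3) cannot be omitted. Take $\fg=\mathfrak{sl}_3$ and $n=N=3$. Among the elements $\rho-w\rho$, the sum in \eqref{eq:pair} equals $9$ for the pair $(0,0)$ and for both orderings of $\{2\alpha_1+\alpha_2,\ \alpha_1+2\alpha_2\}$, and it is zero otherwise. Hence $\nu_3(u_q(\mathfrak{sl}_3))=3^6$, whereas the right-hand side of (3) is $3^5$.

We have not settled Shimizu's divisibility question for general $H$. For non-semisimple $H$, it would follow from a positive answer to the question below. By Corollary~\ref{cor:integrality}, only the primes dividing the period of $c_H$ remain to be considered.

\begin{question}
Is $c_H(n)$ always an algebraic integer?
\end{question}

\end{document}
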